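\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Msec}{\mathfrak{M}_{\sec\geq0}}
\newcommand{\Mric}{\mathfrak{M}_{\Ric>0}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Lens Space Bundles and Moduli Spaces of Metrics]{Lens Space Bundles and Moduli Spaces of Metrics with Nonnegative Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
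Goodman proved that on four families of 7-manifolds the moduli spaces of metrics with nonnegative sectional curvature and with positive Ricci curvature have infinitely many path components. We give a short proof which treats all four families as lens space bundles over a 4-manifold. The components are separated by a single inequality, in which a quadratic term is bounded by a linear one. No eta invariants are used, and no Kreck-Stolz invariant has to be evaluated.
\end{abstract}

\maketitle

A closed manifold $M$ may carry metrics of nonnegative sectional curvature which cannot be deformed into one another through such metrics, even after applying a diffeomorphism. This is recorded by the components of the moduli space $\Msec(M)$, the space of these metrics in the $C^\infty$ topology divided by the diffeomorphism group. The moduli space $\Mric(M)$ is defined likewise.

Kreck and Stolz \cite{KS} introduced their $s$ invariant, a combination of eta invariants and curvature integrals, and used it to find 7-manifolds for which $\Mric$ has infinitely many path components. The same was shown for $\Msec$ in \cite{KPT}, and in higher dimensions in \cite{DKT}. These examples are homogeneous. Goodman \cite{Go} obtained large inhomogeneous families from the metrics of Grove and Ziller \cite{GZ,GZ2}. Our purpose is to give a simpler proof of his two theorems.

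\smallskip
The first concerns $S^3$ bundles. Let $M_{m,n}$ be the $S^3$ bundle over $S^4$ whose clutching map sends a unit quaternion $h$ to $v\mapsto h^{m+n}vh^{-m}$. Let $x\in H^2(\CP^2,\Z)$ be the hyperplane class, and let $S_{a,b}$ be the sphere bundle of the oriented 4-plane bundle over $\CP^2$ with $w_2\neq0$, $p_1=(2a+2b+1)x^2$ and Euler class $(a-b)x^2$.

\begin{main}[Goodman]\label{A}
If $M=M_{m,n}$ with $n\neq0$, or $M=S_{a,b}$ with $a\neq b$, then each of $\Msec(M)$ and $\Mric(M)$ has infinitely many path components.
\end{main}

The case of $M_{m,n}$ is due independently to Dessai \cite{De}.

\smallskip
The second concerns the manifolds $M^t_{a,b}$ and $\bar M^t_{a,b}$ of Escher and Ziller \cite{EZ}. They are $S^1$ bundles over $S^2$ bundles over $\CP^2$, and we recall their definition in Section 4.

\begin{main}[Goodman]\label{B}
The same conclusion holds for

(a) $M=M^t_{a,b}$, where $\gcd(a,b)=1$ and $t(a+b)^2\neq ab$;

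(b) $M=\bar M^{2t}_{a,2b}$, where $\gcd(a,2b)=1$.
\end{main}

Part (a) contains the Aloff-Wallach spaces ($t=1$) and a family of Eschenburg spaces ($t=-1$). Our proof gives infinitely many connected components in both theorems; compare \cite{BG}.

\smallskip
The proof in \cite{Go} computes the $s$ invariant of each family from a disc bundle. Most of the work is in Theorem \ref{B}, where the discs have dimension two. There positive scalar curvature is established by examining the cohomogeneity one metrics in detail. In part (a) the disc bundle is not spin, so the metrics are also deformed until the circle fibers are geodesics, and a special formula of \cite{KS} for that situation is applied. Dessai's proof for $M_{m,n}$ avoids the $s$ invariant. Following Gromov and Lawson \cite{GL}, he glues two disc bundles into a closed manifold and applies the Lichnerowicz theorem. This again needs the disc bundles to be spin.

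We use the gluing argument with a different filling. With one exceptional case, which reduces to the others, all the manifolds above fiber over $S^4$ or $\CP^2$ with fiber $S^3/\Z_q$, see also \cite{EZ}. We fill each fiber with the cone $D^4/\Z_q$. The result is an orbifold with $\sec\geq0$, and it is automatically spin because the added set has codimension four. If two metrics lie in the same component, the index theorem on the union of their fillings bounds an expression which is quadratic in the Pontryagin numbers of the two bundles by one which is linear in them. This proves Theorem \ref{crit}, a criterion which covers all four families. It uses nothing about the Grove-Ziller metrics except that they exist. It remains to find diffeomorphic bundles whose Pontryagin numbers tend to infinity. For this we move the characteristic classes along a straight line, on which the diffeomorphism invariants are polynomials and hence periodic modulo $\Z$.

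Like \cite{Go}, we rely on the existence theorem of Grove and Ziller, on the classifications in \cite{CE,KS1}, and on a theorem of B\"ohm and Wilking \cite{BW}. The two formulas of \cite{KS} are replaced by Kawasaki's index theorem for closed orbifolds, whose singular terms we only need to bound. Orbifold fillings were first used for questions of this kind by Goodman \cite{Go2}, who evaluates the singular terms to compute the $s$ invariant of certain 2-connected 7-manifolds.

\section{Preliminaries}

Let $\Gamma\subset S^1$ be the subgroup of order $q\geq1$, acting on $\R^4=\C^2$ by scalar multiplication. The group $U(2)/\Gamma$ has the same Lie algebra as $U(2)$. So by Chern-Weil theory a bundle with fiber $\C^2/\Gamma$ and structure group $U(2)/\Gamma$ has real Chern classes. In terms of their formal roots $\xi_1,\xi_2$, its Euler class is $\xi_1\xi_2$ and its first Pontryagin class is $\xi_1^2+\xi_2^2$. We need the following case of the orbifold index theorem for the Dirac operator $D$ and the signature.

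\begin{thm}\cite{K1,K2}\label{kaw}
Let $X$ be a closed Riemannian spin 8-orbifold. Suppose its singular set is a disjoint union of closed simply connected 4-manifolds $B$, each of which is the zero section of a neighborhood which is a bundle as above. Then
\begin{align*}
\ind(D)&=\int_X\hat A(X)+\frac1q\sum_{B,\theta}\pm\int_B\hat A(B)\prod_{j=1}^2\frac{1}{2\sinh\frac12(\xi_j+i\theta)},\\
\sign(X)&=\int_XL(X)+\frac1q\sum_{B,\theta}\pm\int_BL(B)\prod_{j=1}^2\coth\left(\xi_j+\tfrac12 i\theta\right),
\end{align*}
where $e^{i\theta}$ runs over $\Gamma\setminus\{1\}$. If $X$ is a manifold the sums are empty.
\end{thm}

The signs will play no role. Each product is a symmetric power series in $\xi_1,\xi_2$. Hence each integral over $B$ is a linear combination of the integrals of $p_1(B)$, $\xi_1\xi_2$ and $\xi_1^2+\xi_2^2$, with coefficients depending only on $\theta$. We also recall that in degree eight $\hat A=(7p_1^2-4p_2)/5760$ and $L=(7p_2-p_1^2)/45$, so that
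\begin{equation}\label{AL}
896\,\hat A+4L=p_1^2.
\end{equation}

The metrics come from the following theorem.

\begin{thm}\cite{GZ,GZ2}\label{gz}
A principal $G$ bundle $P\to B$ has a $G$ invariant metric with $\sec\geq0$ in each of these cases:
\begin{enumerate}
\item $G=SO(4)$ and $B=S^4$;
\item $G=SO(4)$, $B=\CP^2$ and $w_2\neq0$;
\item $G=U(2)\times S^1$, $B=\CP^2$, and the Chern classes of the $U(2)$ factor are such that $c_1$ is odd or $c_1^2-4c_2\equiv0$ mod $8$.
\end{enumerate}
\end{thm}

The extra circle factor in (3) is harmless. Indeed $P$ is a double cover of the fiber product of two circle bundles and an $SO(3)$ bundle with $w_2\equiv c_1$ and $p_1=c_1^2-4c_2$. The action of $S^3$ on $\CP^2$ through $SO(3)\subset SU(3)$ lifts to the circle bundles, which are homogeneous, and to the $SO(3)$ bundle by \cite{GZ2} Theorem C. So it lifts to $P$. Then $G\times S^3$ acts on $P$ with cohomogeneity one and singular orbits of codimension two, and every such action preserves a metric with $\sec\geq0$ by \cite{GZ}.

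\smallskip
On a closed simply connected manifold, the Ricci flow of a metric with $\sec\geq0$ has $\Ric>0$ for small positive times \cite{BW}. We use only the consequence that such a metric is a $C^\infty$ limit of metrics with $\Ric>0$. The idea of applying \cite{BW} to moduli spaces comes from \cite{BKS,DKT}.

\smallskip
Finally, let $W$ be a compact oriented 8-manifold whose boundary $M$ has $H^3(M,\Q)=H^4(M,\Q)=0$. Then $j:H^4(W,M;\Q)\to H^4(W,\Q)$ is an isomorphism, and for $\phi,\psi\in H^4(W,\Q)$ we put $\phi\cdot\psi=\langle j^{-1}(\phi)\cup\psi,[W,M]\rangle$.

\begin{thm}[\cite{KS1} Section 2 and Theorem 3.1]\label{ks}
Let $M$ be a closed simply connected spin 7-manifold such that $H^2(M,\Z)\cong\Z$, $H^3(M,\Z)=0$, and $H^4(M,\Z)$ is finite and generated by the square of a generator of $H^2(M,\Z)$. Let $M=\partial W$ and let $z,w\in H^2(W,\Z)$, where $z|_M$ is a generator, $w|_M=0$ and $w\equiv w_2(W)$ mod $2$. Then $M$ is determined up to diffeomorphism by $|H^4(M,\Z)|$ and three invariants $s_1,s_2,s_3\in\Q/\Z$. These are represented by universal rational linear combinations of $\sign(W)$ and the products
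\begin{equation}\label{prods}
\phi\cdot\psi,\qquad \phi,\psi\in\{p_1(W),\ z^2,\ zw,\ w^2\}.
\end{equation}
\end{thm}

The congruence arguments of \cite{Go} are instances of the following observation, for which the coefficients are irrelevant.

\begin{lem}\label{per}
Let $(M_k,W_k,z_k,w_k)$, $k\in\Z$, be as in Theorem \ref{ks}. Suppose that $|H^4(M_k,\Z)|$ and $\sign(W_k)$ are constant and that the products \eqref{prods} are polynomials in $k$ with rational coefficients. Then there is an integer $d>0$ such that $M_k$ is diffeomorphic to $M_0$ for all $k\in d\Z$.
\end{lem}

\begin{proof}
The $s_i(M_k)$ are represented by three polynomials in $\Q[k]$. Take $d$ to be a common denominator of their coefficients.
\end{proof}

\section{Metrics on lens space and cone bundles}

Let $B$ be $S^4$ or $\CP^2$ and let $P\to B$ be a principal bundle with compact group $G$. Let $G$ act on $\R^4/\Gamma$ through a homomorphism to $U(2)/\Gamma$, or to $SO(4)$ if $q=1$. We call
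\[M=P\times_G(S^3/\Gamma)\qquad\text{and}\qquad C=P\times_G(D^4/\Gamma)\]
a \emph{lens space bundle of order $q$} and its \emph{cone bundle}. Thus $C$ is an orbifold with boundary $M$, smooth away from the zero section. We write $\chi$ and $p$ for the integrals over $B$ of the Euler class and the first Pontryagin class of $P\times_G(\R^4/\Gamma)$.

\begin{thm}\label{crit}
Let $M$ be a closed simply connected spin 7-manifold with $H^4(M,\Z)$ finite. Let $M_1,M_2,\dots$ be lens space bundles over $B$, all diffeomorphic to $M$, whose principal bundles have invariant metrics with $\sec\geq0$. Suppose they have the same order $q$ and the same Euler number $\chi\neq0$, and that their Pontryagin numbers $p(k)$ satisfy $|p(k)|\to\infty$. Then $\Msec(M)$ and $\Mric(M)$ have infinitely many connected components.
\end{thm}

It is convenient to work in an open set of metrics which contains those of both kinds. For a metric $g$ on $M$ consider the first eigenvalue
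\[\lambda(g)=\min\left\{\int_M\left(4|df|^2+\scal_gf^2\right)\ :\ \int_Mf^2=1\right\},\]
which depends continuously on $g$, and let $\mathcal U=\{g:\lambda(g)>0\}$. If $\scal_g\geq0$ and $\lambda(g)=0$, then a minimizer is constant and so $\scal_g\equiv0$. Since $M$ is closed and simply connected it has no flat metric. Thus $\mathcal U$ contains every metric with $\sec\geq0$ or $\Ric>0$.

The next lemma is the gluing argument of \cite{GL,De}. We use Kato's inequality, as is familiar from eigenvalue estimates for the Dirac operator, so that positive scalar curvature is not required.

\begin{lem}\label{neck}
Let $C_0,C_1$ be compact connected Riemannian orbifolds with $\scal\geq0$ which are products near their boundaries $(M,h_0)$ and $(M,h_1)$. Suppose $X=C_0\cup_MC_1$ is spin and $h_0,h_1$ lie in the same component of $\mathcal U$. Then $X$ has a metric for which $\ker D=0$.
\end{lem}

\begin{proof}
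Since $\mathcal U$ is open, $h_0$ and $h_1$ are joined in $\mathcal U$ by a smooth path $h_t$, $t\in[0,1]$, which is constant near its ends. Choose $\delta>0$ with $\lambda(h_t)\geq2\delta$ for all $t$. Between $C_0$ and $C_1$ insert the cylinder $Z=M\times[0,T]$ with metric $dt^2+h_{t/T}$. Its scalar curvature is $\scal(h_{t/T})+O(T^{-2})$, and we take $T$ so large that the error is less than $\delta$.

Suppose $D\psi=0$. We integrate the Lichnerowicz formula, and on each slice of $Z$ we apply the definition of $\lambda$ to $f=|\psi|$, which satisfies $|df|\leq|\nabla\psi|$. This gives
\[0=\int_X\left(4|\nabla\psi|^2+\scal|\psi|^2\right)\geq4\int_{C_0\cup C_1}|\nabla\psi|^2+\delta\int_Z|\psi|^2.\]
So $\psi$ vanishes on $Z$ and is parallel on $C_0$ and $C_1$. Hence $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Fix an $O(4)$ invariant metric on $D^4$ which has $\sec\geq0$ and is a product near the boundary. As in \cite{Go,De}, give the cone bundle $C_k$ of $M_k$ the quotient of the product metric on $P\times(D^4/\Gamma)$. This is a smooth orbifold metric, since $G$ acts freely on $P$. It is a product near the boundary, and it has $\sec\geq0$ by the O'Neill formula. Let $g_k$ be the boundary metric, pulled back to $M$.

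By a \emph{class} we mean the union of all images of one component of $\mathcal U$ under diffeomorphisms of $M$. The classes are open and disjoint, so they partition each of the two moduli spaces into open sets. By \cite{BW} the class of $g_k$, being open, also contains a metric with $\Ric>0$. It therefore suffices to show that each class contains $g_k$ for only finitely many $k$.

Suppose $g_k$ and $g_l$ lie in the same class. After changing the identification of $M_l$ with $M$, they lie in the same component of $\mathcal U$. Let $X=C_k\cup_MC_l$, with zero sections $B_k$ and $B_l$. The complement of $B_k\cup B_l$ is $M\times\R$, which is spin. The oriented frame bundle of $X$ is a manifold, in which the frames over $B_k\cup B_l$ form a submanifold of codimension four. Double covers extend over such a submanifold, so $X$ is spin. By Lemma \ref{neck}, $\ind(D)=0$.

Since $H^3(M,\R)=H^4(M,\R)=0$, the Mayer-Vietoris sequence shows that restriction is an isomorphism
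\[H^4(X,\R)\to H^4(B_k,\R)\oplus H^4(B_l,\R)=\R^2.\]
In particular $|\sign(X)|\leq2$. Now \eqref{AL}, Theorem \ref{kaw} and the remark following that theorem give
\begin{equation}\label{lin}
\left|\int_Xp_1(X)^2\right|\leq A\,\big(1+|p(k)|+|p(l)|\big),
\end{equation}
where $A$ depends only on $B$, $q$ and $\chi$.

To compute the left side, let $U_k$ be a Thom form supported in the interior of $C_k$. It restricts to the Euler class on $B_k$ and has integral $1/q$ over each fiber $D^4/\Gamma$, so $\int_XU_k^2=\pm\chi/q$. The same holds for $U_l$, and $U_kU_l=0$. Let $\sigma=\int_Bp_1(B)$. Restricting to $B_k$ and $B_l$ we find
\[p_1(X)=\frac{p(k)+\sigma}{\chi}\,[U_k]+\frac{p(l)+\sigma}{\chi}\,[U_l],\]
and hence
\[\int_Xp_1(X)^2=\frac{\pm(p(k)+\sigma)^2\pm(p(l)+\sigma)^2}{q\chi}.\]
For fixed $k$ this is quadratic in $p(l)$, so \eqref{lin} bounds $|p(l)|$. Only finitely many $l$ satisfy the bound.
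\end{proof}

\section{$S^3$ bundles over $S^4$ and $\CP^2$}

Theorem \ref{A} is the case $q=1$. The principal bundles have the required metrics by Theorem \ref{gz} (1) and (2).

\subsection{$S^3$ bundles over $S^4$}
The manifold $M_{m,n}$ is 2-connected with $H^4=\Z_{|n|}$. Up to orientation conventions $\chi=n$ and $p=2(n+2m)$. By \cite{CE} Corollary 1.6, $M_{m+56nk,n}$ is diffeomorphic to $M_{m,n}$ for every $k$. Theorem \ref{crit} applies to this sequence.

\subsection{$S^3$ bundles over $\CP^2$}
Let $W$ be the disc bundle of $S_{a,b}$. Both $T\CP^2$ and the 4-plane bundle have $w_2\neq0$, so $W$ is spin. The manifold $S_{a,b}$ is simply connected, and the Gysin sequence gives $H^2=\Z x$, $H^3=0$ and $H^4=\Z_{|a-b|}x^2$. Thus Theorem \ref{ks} applies with $z=x$ and $w=0$. The space $H^4(W,\Q)$ is spanned by $x^2$, and
\[x^2\cdot x^2=\frac1{a-b},\qquad p_1(W)=(2a+2b+4)x^2.\]
By Lemma \ref{per} there is $d>0$ such that $S_{a+k,b+k}$ is diffeomorphic to $S_{a,b}$ for $k\in d\Z$. These bundles have $\chi=a-b$ and $p=2a+2b+1+4k$, so Theorem \ref{crit} applies. This proves Theorem \ref{A}.

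\section{$S^1$ bundles over $S^2$ bundles over $\CP^2$}

We treat both parts of Theorem \ref{B} together. For any $\alpha,\beta\in\Z$ there is a complex vector bundle $E$ of rank two over $\CP^2$, unique up to isomorphism, with $c_1=\alpha x$ and $c_2=\beta x^2$. Let $N$ be its projectivization, $\tau$ the tautological line bundle over $N$, and $y=-c_1(\tau)$. Then
\[H^*(N,\Z)=\Z[x,y]/(x^3,\ y^2+\alpha xy+\beta x^2).\]
Let $M(\alpha,\beta,u,q)$ be the circle bundle over $N$ with Euler class $e=ux+qy$, and put
\[r=u^2-\alpha uq+\beta q^2,\qquad \Delta=\alpha^2-4\beta.\]
The manifolds of \cite{EZ} are by definition
\[M^t_{a,b}=M(1,\,t,\,a,\,a+b),\qquad \bar M^t_{a,b}=M(2,\,1-t,\,a+b,\,b).\]
We do not normalize $\alpha$ to be $1$ or $2$. The advantage is that $r$ is an affine function of $(\alpha,\beta)$, so we can vary $E$ along a line while keeping $u$, $q$ and $r$ fixed.

Call $(\alpha,\beta,u,q)$ \emph{admissible} if $\gcd(u,q)=1$, $r\neq0$, and either $\alpha$ is odd, or $q$ is even and $\Delta\equiv0$ mod $8$. All manifolds in Theorem \ref{B} come from admissible quadruples. In part (a) we have $\alpha=1$ and $r=t(a+b)^2-ab$. In part (b) we have $q=2b$, $\Delta=8t$ and $r=a^2-8tb^2$, which is odd.

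\begin{lem}\label{lens}
If $(\alpha,\beta,u,q)$ is admissible and $q>0$, then $M(\alpha,\beta,u,q)$ is a lens space bundle of order $q$ over $\CP^2$ with $\chi=r/q^2$ and $p=\Delta+2\chi$. Its principal bundle has an invariant metric with $\sec\geq0$.
\end{lem}

\begin{proof}
Let $\gamma$ be the tautological line bundle over $\CP^2$. Since $c_1(\tau^q\otimes\gamma^u)=-e$, the manifold $M=M(\alpha,\beta,u,q)$ is diffeomorphic to the unit circle bundle of $\tau^q\otimes\gamma^u$. Let $P$ be the principal $U(2)\times S^1$ bundle of pairs of unitary frames of $E$ and $\gamma$. It has the required metric by Theorem \ref{gz} (3).

A point of $P$ identifies a fiber of $M\to\CP^2$ with $\{v^{\otimes q}:v\in S^3\}=S^3/\Gamma$. An element $(h,\zeta)\in U(2)\times S^1$ acts on this set by $v^{\otimes q}\mapsto\zeta^u(hv)^{\otimes q}$, that is, as $\zeta^{u/q}h\in U(2)/\Gamma$. So if $\eta_1,\eta_2$ are the Chern roots of $E$, then $\xi_j=\eta_j-ux/q$. Hence $\xi_1\xi_2=(r/q^2)x^2$ and
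\[\xi_1^2+\xi_2^2=(\eta_1-\eta_2)^2+2\xi_1\xi_2=(\Delta+2r/q^2)x^2.\qedhere\]
\end{proof}

\begin{lem}\label{fam}
Let $\alpha,\beta,u,q,u',q'\in\Z[k]$ be polynomials such that $uq'-qu'=1$, $r$ is constant, and $(\alpha,\beta,u,q)$ is admissible at $k=0$. Then there is an integer $d>0$ such that for all $k\in d\Z$ the quadruple is admissible and defines a manifold diffeomorphic to the one at $k=0$.
\end{lem}

\begin{proof}
We restrict to $k\in8\Z$, which ensures admissibility, and check the hypotheses of Lemma \ref{per} for the 2-disc bundle $W\to N$ with boundary $M=M(\alpha,\beta,u,q)$.

The classes $e$ and $z=u'x+q'y$ form a basis of $H^2(N,\Z)$. Thus $M$ is simply connected and $H^2(M,\Z)=\Z z$. In the bases $x,y$ and $x^2,xy$, multiplication by $e$ from $H^2(N,\Z)$ to $H^4(N,\Z)$ has the matrix
\[\mu=\begin{pmatrix}u&-\beta q\\ q&u-\alpha q\end{pmatrix},\qquad\det\mu=r.\]
By the Gysin sequence $H^3(M,\Z)=0$, and $H^4(M,\Z)=\operatorname{coker}\mu$ has order $|r|$. It is generated by $z^2$, because $e^2,ez,z^2$ span $H^4(N,\Z)$.

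Stably, $TW$ is the sum of $T\CP^2$, $E\otimes\tau^*$ and the line bundle with Chern class $e$. Therefore
\[p_1(W)=(3+\Delta)x^2+e^2,\qquad w_2(W)\equiv(1+\alpha)x+e\mod 2.\]
If $\alpha$ is odd we take $w=e$. Otherwise $q$ is even and $u$ is odd, so $w_2(W)=0$ and we take $w=0$. In both cases $w|_M=0$, so $M$ is spin.

The Thom isomorphism identifies $j$ with $\mu$, so $\phi\cdot\psi=\langle\mu^{-1}(\phi)\,\psi,[N]\rangle$. As $\det\mu$ is a nonzero constant, the entries of $\mu^{-1}$ are in $\Q[k]$, and hence so are the products \eqref{prods}. The intersection form of $W$ is the form $\langle e\phi\psi,[N]\rangle$ on $H^2(N,\Z)$. Its matrix has polynomial entries and determinant $-r$. It is thus nondegenerate for all real $k$, and its signature is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $(\alpha,\beta,u,q)$ be admissible and $M=M(\alpha,\beta,u,q)$. We have just seen that $M$ is simply connected and spin, with finite $H^4$. Replacing $e$ by $-e$ if necessary, we may assume $q\geq0$.

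Suppose first that $q>0$. Choose integers $u',q'$ with $uq'-qu'=1$ and consider
\[M_k=M(\alpha+kq,\ \beta+ku,\ u,\ q).\]
The number $r$ does not depend on $k$. By Lemma \ref{fam}, for $k\in d\Z$ these quadruples are admissible and $M_k$ is diffeomorphic to $M$. By Lemma \ref{lens} the $M_k$ are then lens space bundles of order $q$ with $\chi=r/q^2\neq0$ and
\[p=(\alpha+kq)^2-4(\beta+ku)+2\chi,\]
which tends to infinity with $k$. So Theorem \ref{crit} applies.

If $q=0$ we may assume $u=1$. Consider the quadruple
\[(\alpha-2\Delta k,\ \ \beta-\alpha\Delta k,\ \ 1+4\alpha k,\ \ 8k),\]
together with $u'=-2\alpha^2k$ and $q'=1-4\alpha k$. We have $(1+4\alpha k)q'-8ku'=1$, and the value of $r$ for this quadruple is
\[1+16k^2(\Delta-\alpha^2+4\beta)=1.\]
By Lemma \ref{fam}, $M$ is diffeomorphic to the manifold of an admissible quadruple whose last entry is positive, and the first case applies.
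\end{proof}

\begin{rem}
The case $q=0$ consists of $S^2$ bundles over $S^5$, and includes the Aloff-Wallach space $M^1_{1,-1}$. The sequences used in \cite{Go} keep $q$ fixed, so this case calls for a separate step in that approach as well. Indeed for $e=x$ the classes $p_1(W)$ and $e^2$ are multiples of $x^2$, and $x^2\cdot x^2=\sign(W)=0$, so the formulas of \cite{KS} give $s=0$ for every $E$. The last paragraph of the proof above supplies that step.
\end{rem}

\end{document}
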